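\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\inn}{^{\mathrm{in}}}
\allowdisplaybreaks

\begin{document}
\title{A Square-Root Law for In-Order Multihop Broadcast on Wireless Networks with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much broadcast throughput a multihop wireless network loses when packets must be delivered in order. Sinha, Paschos, Li and Modiano proved that nothing is lost on a directed acyclic graph (DAG), where a policy driven by local packet deficits is throughput-optimal. For other topologies they proposed dividing the stream into $K$ classes, each delivered in order. We determine the worst-case throughput of $K$ classes up to a constant factor, for every $K$. Let $N$ be the size of the largest strongly connected component. Under arbitrary interference constraints, the deficit policy with $K\le N^2$ suitably chosen classes supports a fraction $\max\{1,\sqrt K/6\}/N$ of the broadcast capacity. The case $N=K=1$ is the DAG theorem. Conversely, there are networks on which no policy with $K$ in-order classes exceeds the fraction $3\sqrt K/N$. The number of classes needed for the full capacity is $\Theta(N^2)$ in the worst case, and $m-\Theta(\sqrt m)$ in terms of the number $m$ of links. Under primary interference the law is linear instead: the worst-case fraction on $n$ nodes is $\Theta(\min\{1,K/n\})$. The main difficulty is that a class may have to collect its rate from many weak links, which a spanning tree cannot do. We overcome it with a packing theorem for acyclic subgraphs.
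\end{abstract}

\section{Introduction and Related Work}

In a broadcast, one source delivers a stream of packets to every other node of a network. Because packets are copied on the way, the state of the network is in general a list of the packets held by each node. Delivering the packets in order replaces this list by one counter per node. It also suits applications, such as live video, that consume data in sequence.

Sinha, Paschos, Li and Modiano~\cite{SPLM} proved that this simplification is free when the topology is a DAG. Their policy compares the counters of neighbouring nodes, activates links by a max-weight rule, and achieves the broadcast capacity under any interference model~\cite[Theorem~2]{SPLM}. They also showed that in-order delivery can lose throughput when there is a directed cycle. As a remedy they divided the packets into $K$ classes and delivered each class in order along its own embedded DAG. The DAGs were drawn at random, and the resulting fraction of the capacity was examined by simulation. Later, Sinha, Paschos and Modiano~\cite{SPM} conjectured that polynomially many in-order classes always suffice, and reported experiments in which the number needed was of the order of the number of links.

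In this paper we remove the acyclicity hypothesis and determine what $K$ in-order classes can achieve. The relevant parameter is the size $N$ of the largest strongly connected component, which equals one exactly for DAGs. Two simple guarantees are available. One greedily chosen DAG carries a fraction $1/N$ of the capacity. The $K$ heaviest trees of an optimal tree packing carry a fraction $K/m$, where $m$ is the number of links. In a dense network with $K=N$, both are of order $1/N$. We show that the true worst-case answer there is of order $1/\sqrt N$.

Our contributions are the following.
\begin{itemize}
\item On every wireless network and for every $K\le N^2$, we construct $K$ embedded DAGs with which the deficit policy supports a fraction $\sqrt K/(6N)$ of the capacity.
\item We prove a matching bound of $3\sqrt K/N$. It holds for all policies with $K$ in-order classes, including those that change their DAGs over time.
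\item We show that the number of classes needed for the full capacity is $\Theta(N^2)$, whatever the total size of the network, and that it is $m-\Theta(\sqrt m)$ in terms of links. Thus the order of growth suggested in~\cite{SPM} is necessary as well as sufficient when capacities are arbitrary.
\item For a single class we find the exact worst-case fraction, $1/N$, and the exact in-order capacity of every wired network.
\item Under primary interference we show that $\Theta(n)$ classes are necessary and sufficient on $n$ nodes, and that the trade-off is linear in $K$.
\end{itemize}
Table~\ref{tab} collects the worst-case results.

\begin{table}[t]
\centering
\caption{Worst-case performance of in-order classes. Fractions are capped at one.}
\label{tab}
\begin{tabular}{lcc}
\toprule
Networks & Fraction with & Classes for\\
 & $K$ classes & full capacity\\
\midrule
largest component of size $N$ & $\Theta(\sqrt K/N)$ & $\Theta(N^2)$\\
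$m$ links & $\Theta(K/m)$ & $m-\Theta(\sqrt m)$\\
$n$ nodes, primary interference & $\Theta(K/n)$ & $\Theta(n)$\\
\bottomrule
\end{tabular}
\end{table}

When the order of delivery is unrestricted, several optimal policies are known for general topologies. They include random useful forwarding in wired networks~\cite{MTGR} and its wireless version with a scheduling oracle~\cite{TT}, backpressure over subsets of nodes~\cite{SPM}, and Universal Max-Weight, which computes a tree for each packet~\cite{UMW}. None of them bounds the number of in-order classes. Acyclic networks are also treated in~\cite{ZCLH}, with per-neighbour queues, and in~\cite{STM}, with time-varying links. The closest results to ours are those of~\cite{SPLM} and~\cite{SPM}. The latter proves that linearly many classes suffice in wired networks with unit capacities. That $m$ classes always suffice follows from Edmonds' theorem~\cite{Edmonds}, since an optimal packing needs at most $m$ distinct trees~\cite{GM}, and we claim no novelty for that bound. Our construction grows each DAG one node at a time, as Lov\'asz~\cite{Lovasz} grows a tree. It uses the nesting of parametric optimal partitions, which goes back to Narayanan~\cite{Narayanan}.

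Section~\ref{sec:model} describes the model. Section~\ref{sec:cap} states the main theorem and gives the upper bounds on throughput. Section~\ref{sec:alg} presents the deficit policy, and Section~\ref{sec:pack} constructs its classes. Section~\ref{sec:primary} treats primary interference, and Section~\ref{sec:concl} concludes.

\section{The Wireless Network Model}\label{sec:model}

We use the slotted model of~\cite{SPLM}. A network consists of a directed graph $\mathcal G(V,E)$ with $n\ge2$ nodes and $m$ links, positive integer capacities $c_e$, and a set $\mathcal S\subseteq\{0,1\}^E$ of feasible activations. There are no loops or parallel links, but opposite links are allowed. Links entering the source $r$ are useless and are deleted. In a \emph{wired} network $\mathcal S=\{0,1\}^E$. Under \emph{primary interference}, $\mathcal S$ is the set of matchings.

In slot $t$, $A(t)$ packets arrive at $r$. The $A(t)$ are i.i.d., with mean $\lambda$ and finite second moment, and the network starts empty. A policy chooses $\bm s(t)\in\mathcal S$ and sends at most $c_e$ packets over each active link $e$. A node can send only packets that it held at the start of the slot, and there is no coding.

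By a \emph{component} we mean a strongly connected component of $\mathcal G$ other than $\{r\}$. The largest number of nodes in a component is denoted by $N$. For $x\in\mathbb R^E$ we write $x(Y,X)$ for the sum of $x_e$ over the links from $Y$ to $X$, and we put $x\inn(X)=x(V\setminus X,X)$.

\section{Broadcast Capacity with In-Order Classes}\label{sec:cap}

Let $R_v(T)$ count the distinct packets received by node $v$ up to time $T$. A policy has \emph{rate} $\lambda$ if, at arrival rate $\lambda$, we have $\min_v\liminf_T R_v(T)/T=\lambda$ with probability one. The \emph{broadcast capacity} $\lambda^*$ is the supremum of these rates. It is given by
\begin{equation}\label{eq:cap}
\lambda^*=\max_{\bm\beta\in\conv(\mathcal S)}\ \min_{\emptyset\ne X\subseteq V\setminus\{r\}}\ \sum_{e\text{ enters }X}c_e\beta_e .
\end{equation}
The upper bound is~\cite[Theorem~1]{SPLM}. Equality is known~\cite{UMW} and rests on the following theorem, in which a \emph{tree} is a spanning arborescence rooted at $r$.

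\smallskip\noindent\emph{Edmonds' theorem, fractional form~\cite{Edmonds,GM}.} If $y\ge0$ and $y\inn(X)\ge\lambda$ for all nonempty $X\subseteq V\setminus\{r\}$, then $\lambda x\le y$ for some convex combination $x$ of incidence vectors of trees.

\smallskip
Throughout, we assume $\lambda^*>0$, fix a maximizer $\bm\beta^*$ in~\eqref{eq:cap}, and put $\gamma_e=c_e\beta^*_e$. Thus $\gamma\inn(X)\ge\lambda^*$ for every nonempty $X\subseteq V\setminus\{r\}$.

\subsection{In-order classes and the main theorem}

\begin{definition}
A \emph{$K$-class in-order policy} gives each arriving packet one of $K$ labels, by any rule, and numbers the packets of each class in order of arrival. At every slot boundary $t$, the class-$k$ packets held by a node $v$ must form an initial segment $\{1,\dots,R_v^k(t)\}$. The supremum of the rates of such policies is denoted by $\lambda_K$.
\end{definition}

The single-class case is the policy space $\Pi^{\text{in-order}}$ of~\cite{SPLM}. If the labels are uniformly random, we obtain the multiclass space of~\cite{SPM}.

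\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] On every wireless network and for every $1\le K\le N^2$, there are at most $K$ orders of the nodes with which the deficit policy (Algorithm~\ref{alg:policy}) has rate $\lambda$ whenever
\[
\lambda<\max\Big\{1,\frac{\sqrt K}{6}\Big\}\frac{\lambda^*}{N}.
\]
\item[(b)] On every wireless network, $\lambda_K=\lambda^*$ for $K\ge N^2-N+1$.
\item[(c)] For every $N\ge2$ there is a wired network, with largest component of size $N$, on which $\lambda_K\le 3\sqrt K\lambda^*/N$ for all $K$, and $\lambda_K<\lambda^*$ for all $K<\lfloor N^2/4\rfloor$.
\end{enumerate}
\end{theorem}

The worst-case value of $\lambda_K/\lambda^*$ is therefore $\Theta(\min\{1,\sqrt K/N\})$. For $N=K=1$, part~(a) is~\cite[Theorem~2]{SPLM}. We prove~(c) next, and (a) and~(b) in Section~\ref{sec:pack}.

\subsection{Upper bounds on $\lambda_K$}

In-order delivery forces the new packets of a class to enter a set of nodes at a single node. This gives our first bound.

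\begin{lemma}\label{lem:entry}
On every network, $\lambda_K\le K\kappa$, where
\[
\kappa=\min_{\emptyset\ne X\subseteq V\setminus\{r\}}\ \max_{v\in X}\ c(V\setminus X,v).
\]
\end{lemma}
\begin{IEEEproof}
Let $X$ attain the minimum, and put $M^k(t)=\max_{v\in X}R^k_v(t)$. If $M^k$ grows by $d$ in a slot, then some $v\in X$ receives $d$ packets that no node of $X$ held. They all come from outside $X$, so $d\le\kappa$. Hence $R_v(T)\le\sum_kM^k(T)\le K\kappa T$ for $v\in X$.
\end{IEEEproof}

For example, let the \emph{wheel} consist of a directed cycle on $N\ge2$ nodes, with capacities $N$, and a unit link from $r$ to each of these nodes, all wired. Then $\lambda^*=N$ and $\lambda_K\le K$. The fraction $1/N$ for one class in Theorem~\ref{thm:main}(a) is thus exact.

A stronger bound arises when that single entry node is fed only by weak links. Let $\mathcal H_{p,q}$ be the wired network with nodes $r$, $A=\{a_1,\dots,a_p\}$ and $B=\{b_1,\dots,b_q\}$, and with the following links:
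\begin{itemize}
\item $(r,a_i)$, of capacity $q$, for all $i$;
\item $(a_i,b_j)$, of capacity $1$, for all $i,j$;
\item $(b_1,a_i)$, of capacity $pq$, for all $i$;
\item if $q\ge2$, a directed cycle through $B$ with capacities $pq$.
\end{itemize}
A class that enters $B$ quickly needs many nodes of $A$ to be ahead of $B$, and the source must supply each of them separately.

\begin{lemma}\label{lem:H}
On $\mathcal H_{p,q}$ we have $\lambda^*=pq$ and, for every $K$,
\begin{equation}\label{eq:quad}
\frac{\lambda_K^2}{K}+\lambda_K\le2pq .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:H}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(c)]
Take $p=\lfloor N/2\rfloor$ and $q=\lceil N/2\rceil$. The set $A\cup B$ is a component, and $pq=\lfloor N^2/4\rfloor\ge2N^2/9$. By~\eqref{eq:quad}, $\lambda_K/\lambda^*\le\sqrt{2K/(pq)}\le3\sqrt K/N$. If $\lambda_K=pq$, then~\eqref{eq:quad} gives $K\ge pq$.
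\end{IEEEproof}

\section{Multiclass Broadcast Algorithm}\label{sec:alg}

This section reduces achievability to a static packing problem. The policy is the multiclass deficit policy of~\cite[Section~VI]{SPLM}, a max-weight rule in the sense of~\cite{TE}, with prescribed orders in place of random ones. Its analysis is only outlined there, so we include a proof.

\subsection{Packings of embedded DAGs}

\begin{definition}\label{def:pack}
A \emph{packing} with $K$ classes consists of orders $\prec_k$ of $V$ that begin with $r$, rates $\rho_k>0$, and loads $x^k\in\mathbb R_+^E$, for $1\le k\le K$, such that
\begin{enumerate}
\item $x^k_{ij}>0$ only if $i\prec_kj$;
\item $x^k(V,v)=\rho_k$ for every $v\ne r$;
\item for some $\bm\beta\in\conv(\mathcal S)$, $\sum_kx^k_e\le c_e\beta_e$ for all $e$.
\end{enumerate}
Its \emph{value} is $\sum_k\rho_k$.
\end{definition}

Unlike a tree, a class may feed a node over many links at once.

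\subsection{The deficit policy}

Fix the orders of a packing. For $j\ne r$, let $p^k(j)$ minimize $R_i^k(t)$ over the nodes $i$ with $(i,j)\in E$ and $i\prec_kj$. Such nodes exist because $\rho_k>0$. Suppressing $t$, define the deficits and weights
\[
X^k_j=R^k_{p^k(j)}-R^k_j,\qquad W^k_j=X^k_j-\sum_{l:\,p^k(l)=j}X^k_l ,
\]
with $X^k_r=0$. These quantities depend only on the counters of nearby nodes.

\begin{algorithm}[t]
\caption{Deficit policy for the orders $\prec_1,\dots,\prec_K$}\label{alg:policy}
In every slot:
\begin{algorithmic}[1]
\STATE Give each link $e=(i,j)$ the weight $W_e=\max\big(\{0\}\cup\{W^k_j: i\prec_kj\}\big)$.
\STATE Activate an $\bm s\in\mathcal S$ that maximizes $\sum_ec_es_eW_e$.
\STATE Offer each active link with $W_e>0$ to a class that attains $W_e$. Let $\mu^k_j$ be the total capacity into $j$ offered to class $k$.
\STATE Each $j\ne r$ pulls its next $\min\{X^k_j,\mu^k_j\}$ packets of class $k$ over the offered links.
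\STATE All new arrivals join a class that maximizes $W^k_r$.
\end{algorithmic}
\end{algorithm}

The packets requested in step~4 of Algorithm~\ref{alg:policy} are held by every in-neighbour that precedes $j$ in $\prec_k$. So the step is feasible, and the deficits stay nonnegative. The policy uses the orders, but not the rates, the loads or $\lambda$.

\begin{theorem}\label{thm:policy}
If the orders belong to a packing of value $\Lambda$ and $\lambda<\Lambda$, then Algorithm~\ref{alg:policy} has rate $\lambda$. Moreover, the expected number of packets not yet delivered to all nodes is bounded on time average.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:policy}.
\end{IEEEproof}

\section{Choosing the Classes}\label{sec:pack}

Random orders give no useful guarantee: on a directed path, only one of the $(n-1)!$ orders carries a positive rate. We choose the orders one component at a time.

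A \emph{packing for a component $C$} consists of orders of $C$, rates $\rho_k$, and loads $x^k$ on the links with head in $C$. We require that $\sum_kx^k\le\gamma$, that $x^k(V,v)=\rho_k$ for $v\in C$, and that $x^k$ uses only links whose tail is outside $C$ or precedes the head in the $k$th order. Suppose that all components have packings with the same rates $\rho_1,\dots,\rho_K$. Listing the components in topological order after $r$ and concatenating their orders then gives a packing of the network.

\subsection{One class}

\begin{lemma}\label{lem:one}
Every network has a packing with one class and value $\lambda^*/N$. On a wired network, $\lambda_1=\kappa$.
\end{lemma}
\begin{IEEEproof}
Order each component greedily. If $X$ is its set of unplaced nodes, append a node $v\in X$ that maximizes $\gamma(V\setminus X,v)$. This maximum is at least $\gamma\inn(X)/|X|\ge\lambda^*/N$. On a wired network we may take $\gamma=c$, and the maximum is at least $\kappa$. Theorem~\ref{thm:policy} and Lemma~\ref{lem:entry} then give $\lambda_1=\kappa$.
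\end{IEEEproof}

For the four-node example of~\cite[Lemma~1]{SPLM}, where $\lambda^*=2$ and the bound $\lambda_1\le5/3$ was shown, this gives $\lambda_1=1$.

\subsection{The square-root packing}

\begin{theorem}\label{thm:pack}
For $1\le K\le N^2$, every component $C$ has a packing with $K$ classes, each of rate
\[
\rho=\frac{\lambda^*}{6N\sqrt K}.
\]
\end{theorem}

An arbitrary DAG of rate $\rho$ can remove $N\rho$ from a cut. We want each class to remove only about $a\rho$, where $a$ is roughly $N/\sqrt K$. A class may therefore enter a set freely at its first $a$ nodes. Once it has reached $a$ nodes of a bottleneck set, it should continue from inside that set. This must be arranged for all nearly tight sets together, and such sets need not be nested. We handle them with a potential that averages over a penalty parameter.

Put
\[
a=\big\lceil N/\sqrt K\,\big\rceil,\qquad \theta_0=\frac{N\rho}{2a}.
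\]
The construction keeps the index $k$ of the current class, the set $S\subseteq C$ of nodes already placed in that class, and the residual capacities $y$. For nonempty $X\subseteq C$, define the \emph{shortfall}
\begin{equation}\label{eq:g}
g(X)=\lambda^*-(k-1)a\rho-\rho\min\{a,|X\cap S|\}-y\inn(X).
\end{equation}
We call $X$ \emph{critical} if $|X\cap S|\ge a$ and $X\not\subseteq S$.

A \emph{subpartition} is a family, possibly empty, of disjoint nonempty subsets of $C$. We write $\mathcal P\preceq\mathcal Q$ if every member of $\mathcal P$ lies inside a member of $\mathcal Q$. For $\theta>0$, let
\begin{gather*}
w(\mathcal P)=\sum_{X\in\mathcal P}(2|X|-1),\quad
f_\theta(\mathcal P)=\sum_{X\in\mathcal P}g(X)-\theta w(\mathcal P),\\
D(\theta)=\max_{\mathcal P}f_\theta(\mathcal P),\quad
\gap_\theta(\mathcal P)=D(\theta)-f_\theta(\mathcal P).
\end{gather*}
We call $\mathcal P$ \emph{$\theta$-optimal} if $\gap_\theta(\mathcal P)=0$. The empty family shows that $D\ge0$, and it is the only optimal family for large $\theta$. The potential
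\[
\Psi=\int_{\theta_0}^\infty D(\theta)\,d\theta
\]
is therefore finite. Each of the finitely many subpartitions is optimal on a closed set of parameters, so the largest $\theta$ in Algorithm~\ref{alg:pack} exists.

\begin{algorithm}[t]
\caption{Construction of $K$ classes for a component $C$}\label{alg:pack}
\begin{algorithmic}[1]
\STATE $y\gets\gamma$.
\FOR{$k=1,\dots,K$}
\STATE $S\gets\emptyset$.
\WHILE{$S\ne C$}
\IF{for some $\theta\ge\theta_0$, a $\theta$-optimal subpartition has a critical member}
\STATE Let $\theta^*$ be the largest such $\theta$, and let $U$ be a critical member of a $\theta^*$-optimal subpartition $\mathcal P^*$. Put $Z=U\setminus S$ and $F=U\cap S$.
\ELSE
\STATE Put $\theta^*=\theta_0$, $Z=C\setminus S$ and $F=V\setminus Z$.
\ENDIF
\STATE Choose $v\in Z$ with $y(F,v)\ge\rho$.\label{ln:choose}
\STATE Choose $0\le z\le y$ of total $\rho$, supported on the links from $F$ to $v$. Move $z$ from $y$ to $x^k$.
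\STATE Append $v$ to the $k$th order and add it to $S$.
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

The analysis has three parts. First, nearly optimal subpartitions at well-separated parameters are nested.

\begin{lemma}\label{lem:nest}
If $\theta>\theta'$ and $\mathcal P\not\preceq\mathcal Q$, then
\[
\gap_\theta(\mathcal P)+\gap_{\theta'}(\mathcal Q)\ge\theta-\theta'.
\]
\end{lemma}

Second, placing a node can raise $D(\theta)$ only when $\theta$ is within $\rho$ of $\theta^*$, so its cost is quadratic in $\rho$.

\begin{lemma}\label{lem:step}
Placing one node increases $\Psi$ by at most $\rho^2$. Starting a new class does not increase $\Psi$.
\end{lemma}

Third, the construction can continue while the potential is small.

\begin{lemma}\label{lem:progress}
If $\Psi\le KN\rho^2$, then a node $v$ as in line~\ref{ln:choose} exists.
\end{lemma}

\begin{IEEEproof}[Proof of Lemmas~\ref{lem:nest}--\ref{lem:progress}]
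See Appendix~\ref{app:pack}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pack}]
Initially $g(X)=\lambda^*-\gamma\inn(X)\le0$, so $\Psi=0$. At most $KN$ placements are made. By Lemma~\ref{lem:step}, $\Psi\le KN\rho^2$ throughout, and by Lemma~\ref{lem:progress} the algorithm runs to completion. In each class, every node receives load $\rho$ from nodes that are outside $C$ or were placed earlier. Finally, $\sum_kx^k=\gamma-y\le\gamma$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
The rate $\rho$ in Theorem~\ref{thm:pack} is the same for all components. Hence the network has a packing of value $K\rho=\sqrt K\lambda^*/(6N)$. Apply Theorem~\ref{thm:policy} to this packing or to that of Lemma~\ref{lem:one}, whichever has the larger value.
\end{IEEEproof}

\subsection{Achieving the full capacity}

For a component $C$, let $m_C$ be the number of links inside $C$, and let $e_C$ be the number of its nodes that have an incoming link from outside $C$. Put $d_C=m_C+e_C-|C|$, so that $d_C\le m_C\le N^2-N$.

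\begin{lemma}\label{lem:exact}
Every component $C$ has a packing of value $\lambda^*$ with at most $d_C+1$ classes.
\end{lemma}
\begin{IEEEproof}
Contract $V\setminus C$ to a root and merge parallel links, adding their values of $\gamma$. By Edmonds' theorem, the resulting vector dominates $\lambda^*$ times a convex combination of trees. There are $m_C+e_C$ links, and every tree satisfies $|C|$ independent in-degree equations. By Carath\'eodory's theorem, $d_C+1$ trees suffice. Order each tree topologically, and divide the load of a merged link among the original links in proportion to $\gamma$.
\end{IEEEproof}

Different components may now use different rates. One remedy is to rotate the classes through the orders of each component, so that all classes have the same average rate everywhere. This gives Theorem~\ref{thm:main}(b).

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
See Appendix~\ref{app:rotate}.
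\end{IEEEproof}

The other remedy is to subdivide the classes. This keeps the orders fixed, so that Algorithm~\ref{alg:policy} applies. Let $m_\circ$ be the number of links that lie on directed cycles. Let $K^*(m)$ be the least $K$ such that $\lambda_K=\lambda^*$ on all networks with $m$ links.

\begin{theorem}\label{thm:links}
Every network has at most $\min\{m_\circ+1,\,m-n+2\}$ orders with which Algorithm~\ref{alg:policy} has rate $\lambda$ for all $\lambda<\lambda^*$. Moreover,
\[
m-5\sqrt m-4\le K^*(m)\le m-\sqrt m+1 .
\]
For $m\ge4$ and $K\le m$, the worst-case value of $\lambda_K/\lambda^*$ over networks with $m$ links lies between $K/m$ and $K/\lfloor m/2\rfloor$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:links}.
\end{IEEEproof}

\section{Networks under Primary Interference}\label{sec:primary}

The bound of Lemma~\ref{lem:H} uses quadratically many links that are active together. Under primary interference at most $n/2$ links are active in a slot, and far fewer classes are needed.

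\begin{theorem}\label{thm:primary}
Under primary interference, every network has a packing of value $\lambda^*$ with at most $3n/2$ classes. Consequently $\lambda_K\ge\min\{1,2K/(3n)\}\lambda^*$. Conversely, for every $n\ge5$ and $0<\epsilon<1$, there is a network on $n$ nodes with primary interference on which $\lambda^*\ge\lfloor(n-1)/2\rfloor-\epsilon$ and $\lambda_K\le K$ for all $K$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:primary}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have extended the throughput guarantee for in-order broadcast from DAGs to all wireless networks. In the worst case, $K$ classes achieve a fraction $\Theta(\min\{1,\sqrt K/N\})$ of the capacity. The local deficit policy attains this order, and no policy with $K$ in-order classes improves on it.

The constants remain open. In particular, we know only that the number of classes needed for the full capacity lies between $\lfloor N^2/4\rfloor$ and $N^2-N+1$. Our orders are computed once from the topology, the capacities and the interference model, and the schedule for Theorem~\ref{thm:main}(b) also depends on the arrival rate. We have not shown that the orders can be learned from local information, or that the particular heuristic of~\cite{SPM} is optimal.

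\appendices

\section{Proof of Lemma~\ref{lem:H}}\label{app:H}

Let $X\subseteq A\cup B$ be nonempty. If $X$ misses $B$, a link of capacity $pq$ enters it from $b_1$. If $X$ meets $B$ without containing it, a link of the cycle enters it. If $X\supseteq B$, each $a_i$ contributes exactly $q$ to $c\inn(X)$: through $(r,a_i)$ if $a_i\in X$, and through its $q$ unit links otherwise. By~\eqref{eq:cap}, $\lambda^*=pq$.

Now fix a $K$-class in-order policy and a sample path. Put $M^k(t)=\max_{b\in B}R^k_b(t)$ and $d_{k,t}=M^k(t+1)-M^k(t)$. Consider one class and one slot, and abbreviate these numbers to $M$ and $d$. Some $b\in B$ receives the packets $M+1,\dots,M+d$ in this slot. No node of $B$ held any of them before. They therefore arrive over unit links from $d$ distinct nodes of $A$.

By the in-order constraint, the node that sends packet $M+i$ holds all of $M+1,\dots,M+i$ at the start of the slot. So $A$ then holds at least $1+2+\dots+d$ copies of these $d$ packets. Each copy came from $r$, because the only other links into $A$ start in $B$.

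Different pairs $(k,t)$ concern different packets, and $r$ sends at most $pq$ copies into $A$ per slot. Hence
\[
\sum_{k=1}^K\sum_{t=0}^{T-1}\frac{d_{k,t}(d_{k,t}+1)}2\le pq\,T .
\]
Let $u_T=\frac1T\sum_kM^k(T)=\frac1T\sum_{k,t}d_{k,t}$. The Cauchy--Schwarz inequality, applied to the $KT$ terms, gives $u_T^2/K+u_T\le2pq$. Since $R_b(T)/T\le u_T$ for $b\in B$, inequality~\eqref{eq:quad} follows.

\section{Proof of Theorem~\ref{thm:policy}}\label{app:policy}

Let $\mu^k_r$ be the number of arrivals that join class $k$ in slot $t$. With $p=p^k(j)$ evaluated at time $t$,
\[
X^k_j(t+1)\le R^k_p(t+1)-R^k_j(t+1)\le(X^k_j-\mu^k_j)^++\mu^k_p .
\]
For any numbers $\nu^k_j$, the definition of the weights gives
\begin{equation}\label{eq:parts}
\sum_{j\in V}\nu^k_jW^k_j=\sum_{j\ne r}X^k_j\big(\nu^k_j-\nu^k_{p^k(j)}\big).
\end{equation}
Let $L=\sum_{k,j}(X^k_j)^2$, and let $\mathbb E_t$ denote expectation given the past. Square the first bound, sum it, and use~\eqref{eq:parts} with $\nu=\mu$. This yields
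\begin{equation}\label{eq:drift}
\mathbb E_t[L(t+1)-L(t)]\le B_0-2\,\mathbb E_t\sum_k\sum_{j\in V}\mu^k_jW^k_j ,
\end{equation}
where $B_0$ is a constant, finite because $\mathbb EA(t)^2<\infty$.

Let $h_k(j)\in\{0,\dots,n-1\}$ be the position of $j$ in $\prec_k$. Put $\eta=(1-\lambda/\Lambda)/n$ and
\[
\nu^k_j=\rho_k\big(\lambda/\Lambda+\eta h_k(j)\big)\in[0,\rho_k].
\]
Since $\sum_k\nu^k_r=\lambda$, step~5 of the policy gives
\[
\mathbb E_t\sum_k\mu^k_rW^k_r=\lambda\max_kW^k_r\ge\sum_k\nu^k_rW^k_r .
\]
Steps 1--3 and Definition~\ref{def:pack} give
\begin{align*}
\sum_k\sum_{j\ne r}\mu^k_jW^k_j&=\sum_ec_es_eW_e\ge\sum_ec_e\beta_eW_e\\
&\ge\sum_k\sum_ex^k_eW_e\ge\sum_k\sum_{j\ne r}\rho_k(W^k_j)^+\\
&\ge\sum_k\sum_{j\ne r}\nu^k_jW^k_j .
\end{align*}
As $p^k(j)\prec_kj$, we have $\nu^k_j-\nu^k_{p^k(j)}\ge\eta\rho_k$. Put $Y=\sum_{k,j}X^k_j$ and $\rho_{\min}=\min_k\rho_k$. By~\eqref{eq:parts}, the right side of~\eqref{eq:drift} is at most $B_0-2\eta\rho_{\min}Y(t)$. Summing over time,
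\begin{equation}\label{eq:avg}
\sum_{t<T}\mathbb EY(t)\le\frac{B_0T}{2\eta\rho_{\min}} .
\end{equation}
Following the pointers $p^k$ from $j$ back to $r$ shows that $R^k_r-R^k_j\le\sum_lX^k_l$. So at most $Y(t)$ packets are missing from at least one node, and the bound on the backlog follows.

It remains to show that $Y(T)/T\to0$ almost surely. In one slot, $Y$ falls by at most $\bar c=\sum_ec_e\ge1$. Fix $0<\epsilon\le1$, and suppose that $Y(T)\ge\epsilon T$ for some $T\in[2^i,2^{i+1})$. Then $Y\ge\epsilon2^{i-1}$ in at least $\epsilon2^{i-1}/\bar c$ slots before time $2^{i+2}$. Thus $\sum_{t<2^{i+2}}Y(t)\ge\epsilon^24^{i-1}/\bar c$. By~\eqref{eq:avg} and Markov's inequality, this event has probability $O(2^{-i})$. The Borel--Cantelli lemma gives $Y(T)/T\to0$. By the strong law for the arrivals, $R_j(T)/T\to\lambda$ for every $j$.

\section{Proof of Lemmas~\ref{lem:nest}--\ref{lem:progress}}\label{app:pack}

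\begin{IEEEproof}[Proof of Lemma~\ref{lem:nest}]
The functions $y\inn(X)$ and $\min\{a,|X\cap S|\}$ are submodular. Hence
\[
g(X)+g(Y)\le g(X\cap Y)+g(X\cup Y)
\]
whenever $X$ and $Y$ intersect.

Start with the members of $\mathcal P$ and $\mathcal Q$, counted with multiplicity. While two of the sets intersect and neither contains the other, replace them by their intersection and union. This operation does not decrease the sum of $g$. It preserves the number of sets and the number of times each node is covered. It strictly increases $\sum|X|^2$, so the process ends with a laminar family.

Let $\mathcal J$ consist of one copy of each maximal set of this family, and let $\mathcal I$ consist of the remaining sets. Every node is covered at most twice, so both are subpartitions. Each original set lies in a member of $\mathcal J$; that is, $\mathcal P\preceq\mathcal J$ and $\mathcal Q\preceq\mathcal J$. Also $w(\mathcal I)+w(\mathcal J)=w(\mathcal P)+w(\mathcal Q)$. Therefore
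\begin{multline}\label{eq:uncross}
f_\theta(\mathcal I)+f_{\theta'}(\mathcal J)-f_\theta(\mathcal P)-f_{\theta'}(\mathcal Q)\\
\ge(\theta-\theta')\big(w(\mathcal J)-w(\mathcal Q)\big).
\end{multline}
The left side is at most $\gap_\theta(\mathcal P)+\gap_{\theta'}(\mathcal Q)$.

A set $Y\in\mathcal J$ that contains exactly the members $X_1,\dots,X_h$ of $\mathcal Q$ contributes
\[
2\Big(|Y|-\sum_{i=1}^h|X_i|\Big)+h-1
\]
to $w(\mathcal J)-w(\mathcal Q)$. This is zero if $Y\in\mathcal Q$ and at least one otherwise. Since $\mathcal P\not\preceq\mathcal Q$, we have $\mathcal J\ne\mathcal Q$. Hence $w(\mathcal J)-w(\mathcal Q)\ge1$, and~\eqref{eq:uncross} proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:step}]
Consider the placement of $v$. Primes denote values after the step; all other quantities, including $S$ and criticality, refer to the state before it. By~\eqref{eq:g}, $g'(X)=g(X)$ if $v\notin X$, while for $v\in X$,
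\[
g'(X)-g(X)=z\inn(X)-\rho\,\mathbf 1\{|X\cap S|<a\}.
\]
This difference is at most $\rho$. If it is positive, then $X$ is critical, because $v\in X\setminus S$ and $|X\cap S|\ge a$. In that case also $F\not\subseteq X$, because $z\inn(X)>0$.

We claim that
\begin{equation}\label{eq:tent}
D'(\theta)-D(\theta)\le\big(\rho-|\theta-\theta^*|\big)^+\qquad(\theta\ge\theta_0).
\end{equation}
Suppose that $D'(\theta)>D(\theta)$, and let $\mathcal Q$ be $\theta$-optimal after the step. At most one member of $\mathcal Q$ contains $v$. So $\mathcal Q$ has a critical member $X$ with $v\in X$ and $F\not\subseteq X$, and
\[
D'(\theta)\le f_\theta(\mathcal Q)+\rho=D(\theta)+\rho-\gap_\theta(\mathcal Q).
\]
It suffices to prove that $\gap_\theta(\mathcal Q)\ge|\theta-\theta^*|$. This is trivial for $\theta=\theta^*$.

Let $\theta<\theta^*$. Then $\theta^*>\theta_0$, so the algorithm chose a set $U\in\mathcal P^*$, and $U\supseteq F\cup\{v\}$. The only member of $\mathcal Q$ that contains $v$ is $X$, and $X$ does not contain $F$. Thus $\mathcal P^*\not\preceq\mathcal Q$. Lemma~\ref{lem:nest} gives $\gap_\theta(\mathcal Q)\ge\theta^*-\theta$.

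Let $\theta>\theta^*$. Take $\theta_1\in(\theta^*,\theta)$ and a $\theta_1$-optimal $\mathcal P$. In either branch of the algorithm, the choice of $\theta^*$ ensures that $\mathcal P$ has no critical member. Every superset of $X$ in $C$ is critical, so $\mathcal Q\not\preceq\mathcal P$. Lemma~\ref{lem:nest} gives $\gap_\theta(\mathcal Q)\ge\theta-\theta_1$. Now let $\theta_1$ decrease to $\theta^*$.

This proves~\eqref{eq:tent}, and integration gives $\Psi'-\Psi\le\rho^2$.

When a new class starts, $k$ increases by one and $S$ changes from $C$ to $\emptyset$. Then $g(X)$ changes by $\rho\min\{a,|X|\}-a\rho\le0$, so $\Psi$ does not increase.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:progress}]
Since $1\le|Z|\le N$, it suffices to show that $y(F,Z)\ge N\rho$.

Suppose first that the algorithm chose a critical set $U$. Replacing $U$ by $Z=U\setminus S$ in $\mathcal P^*$ cannot increase $f_{\theta^*}$. Hence
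\[
g(U)-g(Z)\ge2\theta^*|U\cap S|\ge2\theta_0a=N\rho .
\]
By~\eqref{eq:g}, the left side equals $y\inn(Z)-y\inn(U)-a\rho$. A link that enters $Z$ but does not enter $U$ starts in $F=U\cap S$. Therefore $y(F,Z)\ge y\inn(Z)-y\inn(U)\ge N\rho$.

Otherwise $Z=C\setminus S$ and $y(F,Z)=y\inn(Z)$. Let $\omega=2|Z|-1<2N$. The subpartition $\{Z\}$ shows that
\[
\Psi\ge\int_{\theta_0}^\infty\big(g(Z)-\theta\omega\big)^+d\theta
=\frac{\big((g(Z)-\theta_0\omega)^+\big)^2}{2\omega}.
\]
Using $\Psi\le KN\rho^2$ and $a\ge N/\sqrt K$, we obtain
\[
g(Z)\le\theta_0\omega+\sqrt{2\omega\Psi}\le\frac{N^2\rho}{a}+2N\sqrt K\rho\le3N\sqrt K\rho .
\]
Since $K\le N^2$, we also have $(k-1)a\le N\sqrt K+K\le2N\sqrt K$. Finally $\lambda^*=6N\sqrt K\rho$, and so
\[
y\inn(Z)=\lambda^*-(k-1)a\rho-g(Z)\ge N\sqrt K\rho\ge N\rho .
\]
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}(b)}\label{app:rotate}

Let $K\ge N^2-N+1$ and $\lambda<\lambda'<\lambda^*$. By Lemma~\ref{lem:exact}, each component $C$ has $K$ orders with rates $\rho_{C,j}$ and loads $x^{C,j}$, where the rates sum to $\lambda^*$. Here we pad with orders of rate zero if necessary. We build a periodic schedule on three time scales.

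\emph{Frames.} Write $\bm\beta^*$ as a convex combination of activations. In a frame of $\tau$ slots, use each activation for its share of the slots, rounded down. Link $e$ can then carry at least $\tau\gamma_e-O(1)$ packets per frame, where $O(1)$ is bounded as $\tau\to\infty$.

Let $b=\lceil\lambda'\tau\rceil$. For each $C$, round the numbers $b\rho_{C,j}/\lambda^*$ up or down to integers $b_{C,j}$ with sum $b$. For each $j$ with $\rho_{C,j}>0$, reserve $\lceil b_{C,j}x_e^{C,j}/\rho_{C,j}\rceil$ transmissions per frame on link $e$. The total reserved on $e$ is at most $(\lambda'/\lambda^*)\tau\gamma_e+O(1)$, and it is zero if $\gamma_e=0$. So the reservations fit when $\tau$ is large.

With the reservation for order $j$, a node of $C$ can pull a batch of $b_{C,j}$ consecutive packets, in order, during one frame. It needs only that the batch is already held by the earlier nodes of that order and by its in-neighbours outside $C$.

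\emph{Epochs.} An epoch consists of $M+N$ frames. In an epoch, each class is assigned a different order $j$ of $C$ and advances by $M$ batches of size $b_{C,j}$. The node in position $h$ pulls batch $l$ in frame $l+h-1$, after all earlier nodes have received it. At the end of the epoch, all nodes of $C$ again hold the same packets of that class.

\emph{Periods.} A period consists of $K$ epochs. In epoch $i$, class $k$ is assigned order $j\equiv k+i\pmod K$. Each class thus advances by exactly $Mb$ packets per period in every component.

Label the arrivals independently and uniformly at random. At the start of each period, the source releases the oldest $Mb$ waiting packets of each class. If there are fewer, it fills up with placeholders, which need not be transmitted. Number the components topologically. The $i$th component handles a release during the $i$th period, counting from the time of release. All its outside in-neighbours then hold the whole release. So every class is delivered in order, and every release reaches all nodes within $n$ periods.

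The mean number of arrivals of one class per period is $\lambda\tau(M+N)$. For large $M$ this is less than $Mb$. The source queue of each class is then a Lindley recursion with i.i.d.\ increments of negative mean, so its length is $o(T)$ almost surely. The policy therefore has rate $\lambda$.

\section{Proof of Theorem~\ref{thm:links}}\label{app:links}

For each component $C$, lay the rates from Lemma~\ref{lem:exact} end to end in $[0,\lambda^*]$. This uses at most $d_C$ interior division points. Divide the interval at all these points, over all components. Each resulting subinterval defines a class whose rate is its length. In every component, this class inherits the order, and a proportional share of the load, of the interval containing it.

We obtain a packing of value $\lambda^*$ with at most $1+\sum_Cd_C$ classes. Now $\sum_Cd_C\le\sum_Cm_C=m_\circ$, and $\sum_Cd_C\le m-(n-1)$. Theorem~\ref{thm:policy} gives the first assertion. Since $m\le(n-1)^2$, it follows that $K^*(m)\le m-\sqrt m+1$. In particular there are at most $m$ classes, and keeping the $K$ heaviest gives $\lambda_K\ge K\lambda^*/m$.

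The lower bound on $K^*(m)$ is trivial for $m<10$. Otherwise let $p\ge2$ be the largest integer with $p^2+3p\le m$. The network $\mathcal H_{p,p}$ has $p^2+3p$ links. Attach new leaves to $r$, by links of capacity $p^2$, until there are $m$ links. The proof of Lemma~\ref{lem:H} is unaffected, so $K^*(m)\ge p^2$. By maximality of $p$, we have $p^2>m-5p-4\ge m-5\sqrt m-4$.

Finally, consider the wheel whose cycle has $\lfloor m/2\rfloor$ nodes. If $m$ is odd, attach a leaf to $r$ by a link of capacity $m$. This network has $m$ links, $\lambda^*=\lfloor m/2\rfloor$ and $\lambda_K\le K$.

\section{Proof of Theorem~\ref{thm:primary}}\label{app:primary}

By Edmonds' matching polytope theorem~\cite[Chapter~25]{Schrijver}, $\conv(\mathcal S)$ consists of the vectors $\bm\beta\ge0$ such that
\[
\delta_v\cdot\bm\beta\le1\ \ (v\in V),\qquad \chi_A\cdot\bm\beta\le\frac{|A|-1}2\ \ (|A|\text{ odd}).
\]
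Here $\delta_v$ is the indicator of the links incident with $v$, and $\chi_A$ is the indicator of the links with both ends in $A\subseteq V$.

Give each tree $\mathcal T$ a weight $\rho_{\mathcal T}\ge0$, and put $\beta_e=\sum_{\mathcal T\ni e}\rho_{\mathcal T}/c_e$. Maximize the total weight subject to $\bm\beta\in\conv(\mathcal S)$. By~\eqref{eq:cap} and Edmonds' tree-packing theorem, the optimum is $\lambda^*$. Take an optimal vertex of this linear program. Its trees of positive weight, ordered topologically, form a packing. Their number is at most the rank of the tight vectors $\delta_v$ and $\chi_A$, restricted to the links with $\beta_e>0$. We bound this rank by the standard uncrossing argument; compare~\cite{Jain}. All vectors below are restricted to those links.

Say that two sets \emph{cross} if they intersect and neither contains the other. Let $A$ and $B$ be crossing tight odd sets. If $|A\cap B|$ is odd, we use
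\[
\chi_A+\chi_B\le\chi_{A\cap B}+\chi_{A\cup B}.
\]
If $|A\cap B|$ is even, we use
\[
\chi_A+\chi_B\le\chi_{A\setminus B}+\chi_{B\setminus A}+\sum_{v\in A\cap B}\delta_v .
\]
In both cases the constraints on the right have bounds that sum to $(|A|+|B|)/2-1$, which is the value of the left side at $\bm\beta$. So these constraints are all tight, and the vector inequality is an equality.

Let $\mathcal L$ be a maximal laminar family of tight odd sets of size at least three. Suppose that some tight $\chi_A$ is outside the span of the tight $\delta_v$ and the $\chi_B$, $B\in\mathcal L$. Choose such an $A$ that crosses the fewest members of $\mathcal L$. By maximality, it crosses some $B\in\mathcal L$. By the identities above, one of $A\cap B$, $A\cup B$, $A\setminus B$ and $B\setminus A$ is a tight odd set whose vector is also outside the span. Every member of $\mathcal L$ that crosses this new set crosses $A$, and $B$ does not cross it. This contradicts the choice of $A$.

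The rank is therefore at most $n+|\mathcal L|$. By induction, an odd set of size $u$ contains at most $(u-1)/2$ members of $\mathcal L$, so $|\mathcal L|\le n/2$. Hence the packing has at most $3n/2$ classes. Keeping the $K$ heaviest and applying Theorem~\ref{thm:policy} gives the bound on $\lambda_K$.

For the converse, let $p=\lfloor(n-1)/2\rfloor$, and take nodes $a_i,b_i$ for $1\le i\le p$ with unit links $(a_i,b_i)$. Add \emph{fast} links of capacity $\lceil p^2n/\epsilon\rceil$: from $r$ to each $a_i$, along a directed cycle through the $b_i$, and from $r$ to one extra leaf if $n$ is even. There are fewer than $n$ fast links.

Activate the $p$ unit links together for a fraction $1-\epsilon/p$ of the time, and each fast link alone for a fraction $\epsilon/(pn)$. Every fast link then has average capacity at least $p$. Every nonempty set of receivers other than $B=\{b_1,\dots,b_p\}$ is entered by a fast link, and $B$ is entered with average capacity $p-\epsilon$. So $\lambda^*\ge p-\epsilon$. Lemma~\ref{lem:entry}, applied with $X=B$, gives $\lambda_K\le K$.

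\end{document}
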